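\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{condition}{Condition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title{A short proof of the coarse characterization of cacti}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fujiwara and Papasoglu that characterizes the spaces quasi-isometric to cacti by a bottleneck property with two balls. Their characterization by fat theta curves follows from the same argument.
\end{abstract}
\maketitle

\section{Introduction}

A \textit{cactus} is a geodesic metric space in which no two distinct simple closed curves have more than one point in common. Manning \cite{Ma} showed that a geodesic space is quasi-isometric to a tree exactly when any two points are separated by a ball of fixed radius placed midway between them. Fujiwara and Papasoglu \cite{FP} found the analogue for cacti, with two balls in place of one. In this paper we give a short proof of their theorem.

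\subsection{Main results}

Let $X$ be a geodesic metric space. We write $B(x,r)$ for an open ball and $[x,y]$ for a geodesic segment. For $m>0$, the condition of \cite{FP} reads as follows.

\begin{condition}[$\sharp,m$]
Whenever $d(x,y)\ge 10m$, there are points $a,b$, each at distance at least $4m$ from both $x$ and $y$, such that $x$ and $y$ belong to different components of $X\setminus (B(a,m)\cup B(b,m))$.
\end{condition}

\begin{Thm}[Fujiwara--Papasoglu]\label{main}
A geodesic metric space is quasi-isometric to a cactus if and only if it satisfies $(\sharp,m)$ for some $m>0$. The constants of the quasi-isometry can be chosen to depend only on $m$.
\end{Thm}

\subsection{A condition on spheres}

The proof passes through the following condition, in which $D>0$.

\begin{condition}[$\ast,D$]
For every $e\in X$ and $r>0$, among any three points at distance $r$ from $e$ that lie in one path component of $X\setminus B(e,r)$, some two are at distance at most $D$.
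\end{condition}

We show that $(\sharp,m)$ implies $(\ast,130m)$ by testing $(\sharp)$ on two explicit closed curves, each built around a pair of geodesics issuing from $e$. Given $(\ast)$, we cut the spheres about one point into bounded pieces and collapse each piece. The result is a cactus, and the reason is $(\ast)$ again, applied with a different centre.

\subsection{Background}

The proof in \cite{FP} fills closed curves by geodesic circles, estimates distances between such circles, and assembles a cactus from them inductively. None of these steps is needed here. We do keep its way of contradicting $(\sharp)$ by means of three paths, which we isolate as Lemma \ref{bridge}. The curve in Lemma \ref{bigon} resembles the one in Case 1 of \cite[Lemma 2.8]{FP}, and Proposition \ref{sphere} is a counterpart of \cite[Lemma 2.9]{FP}, which is proved there using geodesic circles.

Several other arguments produce a cactus from an excluded fat minor or a similar obstruction. They are due to Chepoi, Dragan, Newman, Rabinovich and Vax\`es \cite{CDNRV}, to Albrechtsen, Jacobs, Knappe and Wollan \cite{AJKW}, to Albrechtsen, Distel and Georgakopoulos \cite{ADG}, and to Papasoglu and Swenson \cite{PS}. They do not by themselves give Theorem \ref{main}, because in \cite{FP} the fact that $(\sharp)$ excludes fat theta curves is deduced from that theorem. We know of no earlier proof starting from $(\sharp)$ other than the original one.

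The closest to ours are \cite{CDNRV} and \cite{PS}, and the construction in Section \ref{construction} comes from them. The tree of clusters goes back to \cite{BCD,CD}. The three-point property of clusters, their division into two cells, and a form of Lemma \ref{child} are in \cite{CDNRV}. The idea of collapsing the cells is in \cite{PS}, which quotes from \cite{CDNRV} its results on how large clusters propagate and branch. We simplify this part by requiring the three-point property at every centre. Lemma \ref{child} is then a special case of that property, and nothing further about propagation or branching is required.

\subsection{Fat theta curves}

We recall the second notion used in \cite{FP}. Paths and closed curves are not assumed to be injective.

\begin{Def}
Let $M>0$. An \textit{$M$-fat theta curve} consists of three paths with the same initial point and the same final point, each divided into a closed initial part, a non-empty open middle part and a closed final part, with the following property. If $A$ is the union of the initial parts and $B$ the union of the final parts, then $d(A,B)\ge 2M$, and the middle parts miss $A\cup B$ and are pairwise at distance at least $M$.
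\end{Def}

We prove the following statement, which contains Theorem \ref{main} and \cite[Proposition 1.10]{FP}.

\begin{Thm}\label{all}
For a geodesic metric space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ satisfies $(\sharp,m)$ for some $m$.
\item $X$ satisfies $(\ast,D)$ for some $D$.
\item $X$ is quasi-isometric to a cactus.
\item $X$ has no $M$-fat theta curve for some $M$.
\end{enumerate}
The constants in each statement can be chosen to depend only on those in any other.
\end{Thm}

Section \ref{hard} proves $(1)\Rightarrow(2)\Rightarrow(3)$, and Section \ref{easy} proves the easy implications $(3)\Rightarrow(4)\Rightarrow(2)\Rightarrow(1)$. In Section \ref{additive}, which is not needed for either theorem, we check that our quasi-isometry has only an additive error. This recovers the main result of \cite{PS}.

\section{From two balls to a cactus}\label{hard}

Given a base point $e$, we call $h(x)=d(e,x)$ the \textit{height} of $x$. A \textit{radius} is a geodesic segment $\alpha$ starting at $e$ and parametrized by arc length, so that $h(\alpha(s))=s$. If $\alpha,\beta$ are radii of length at least $t$, then
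\begin{equation}\label{radii}
d(\alpha(t),\beta(t))\le 2\,d(\alpha(t),\beta),
\end{equation}
because $d(\beta(s),\beta(t))=|s-t|\le d(\alpha(t),\beta(s))$ for every $s$.

\subsection{Preliminary lemmas}

In the next three lemmas $X$ satisfies $(\sharp,1)$ and $e$ is any base point.

\begin{Lem}\label{bridge}
Let $S$ be a closed curve and $P$ a path with $d(P,S)\ge 2$. Let $x,y$ be points of $S$ nearest to the two ends of $P$, and suppose that $d(x,y)\ge 10$. Then there are points $u,v$, one on each of the two arcs into which $x,y$ divide $S$, such that
$$d(u,v)<2\quad\text{and}\quad d(\{u,v\},\{x,y\})>3.$$
\end{Lem}

\begin{proof}
Let $x',y'$ be the ends of $P$. The two arcs of $S$ and $P'=[x,x']\cup P\cup[y',y]$ are three paths from $x$ to $y$. So one of the two balls given by $(\sharp,1)$, say $B$, meets two of them. The points of $B$ are less than $2$ apart and are at distance more than $3$ from $x$ and $y$. Now $d(p,S)=d(p,x)$ for $p\in[x,x']$, and likewise at the other end. Hence $d(p,S)\ge2$ for every $p\in B\cap P'$, and $B$ cannot meet both $P'$ and $S$. Thus $B$ meets both arcs.
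\end{proof}

We first find two radii that end close together but are far apart at a prescribed height.

\begin{Lem}\label{bigon}
Let $Q$ be a path in $\{h\ge r\}$ whose ends have height $r$ and are more than $130$ apart. Put $t=r-25$. Then there are radii $\alpha,\beta$, ending at points of $Q$ at most $1$ apart, with $d(\alpha(t),\beta(t))>40$.
\end{Lem}

\begin{proof}
Note that $r>65$. Choose points $z_0,\dots,z_n$ of $Q$, running from one end to the other, with $d(z_i,z_{i+1})\le1$. Let $\gamma_i$ be a radius ending at $z_i$. If the lemma fails, then $d(\gamma_i(t),\gamma_{i+1}(t))\le40$ for all $i$. Joining these points by geodesics gives a path $P_0$ from $\gamma_0$ to $\gamma_n$ on which $|h-t|\le20$.

Let $S=\gamma_0\cup Q\cup\gamma_n$. The part of $S$ in the band $W=\{r-50<h<r\}$ consists of a segment of $\gamma_0$ and a segment of $\gamma_n$, and these are more than $130-100=30$ apart. Every point of $S$ within $2$ of $P_0$ lies in $W$. Let $P$ be the subpath of $P_0$ from its last point within $2$ of $\gamma_0$ to the next point within $2$ of $\gamma_n$. Then $d(P,S)=2$. The ends of $P$ have nearest points $x\in\gamma_0$ and $y\in\gamma_n$ on $S$, with heights in $[t-22,t+22]$. In particular $d(x,y)>30$.

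Lemma \ref{bridge} gives a point $u$ on the arc containing $Q$ and a point $v$ on the arc containing $e$. We have $h(u)\ge t-22$ and $h(v)\le t+22$. As $d(u,v)<2$, both points lie in $W$, and hence on the same radius, say $\gamma_0$. They are on opposite sides of $x$, so $d(u,v)=d(u,x)+d(x,v)>6$. This is a contradiction.
\end{proof}

Next we show that such a pair leaves no room for a third radius.

\begin{Lem}\label{third}
Let $\alpha,\beta$ be radii whose ends are at most $1$ apart, with $d(\alpha(t),\beta(t))>40$. Let $\gamma$ be a radius whose end is joined to the end of $\alpha$ by a path in $\{h\ge t\}$. Then $\gamma(t)$ is within $40$ of $\alpha(t)$ or of $\beta(t)$.
\end{Lem}

\begin{proof}
Suppose not. By \eqref{radii}, $d(\alpha(t),\beta)>20$ and $d(\gamma(t),\alpha\cup\beta)>20$. Let $[s_1,s_2]$ be the largest interval containing $t$ on which $d(\alpha(s),\beta)\ge2$. Both ends of $\alpha$ are within $1$ of $\beta$, so $d(\alpha(s_i),\beta)=2$ for $i=1,2$. It follows that $s_1<t-18$ and $s_2>t+18$. Join $\alpha(s_i)$ to $\beta$ by a geodesic $\tau_i$ of length $2$. Let $S$ be the geodesic quadrilateral formed by $\alpha([s_1,s_2])$, $\tau_1$, $\tau_2$ and a segment of $\beta$.

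Opposite sides of $S$ are at least $2$ apart. For the sides on $\alpha$ and $\beta$ this holds by construction, and for $\tau_1,\tau_2$ it follows by comparing heights. So two points $u,v\in S$ with $d(u,v)<2$ lie on one side or on adjacent sides. In either case
\begin{equation}\label{short}
\text{$u$ and $v$ are joined by an arc of $S$ of length less than $6$.}
\end{equation}
Indeed, for adjacent sides one of the points lies on some $\tau_i$, so it is within $2$ of the common corner, and the other is then less than $4$ from that corner.

Every point of $S$ is within $1$ of $\alpha\cup\beta$, so $d(\gamma(t),S)>19$. Consider two paths from $\gamma(t)$ to $S$. The first goes down $\gamma$ to $e$ and up $\alpha$ to $\alpha(s_1)$. The second goes up $\gamma$, along the given path, and down $\alpha$ to $\alpha(s_2)$. Stop each at its first point at distance $2$ from $S$, and call these points $x'$ and $y'$ respectively. Then $h(y')\ge t$. Also $h(x')<t-17$, since $x'$ lies either on $\alpha([0,s_1])$, or on $\gamma([0,t])$ at distance more than $17$ from $\gamma(t)$.

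The two stopped paths form a path $P$ with $d(P,S)=2$, and points $x,y\in S$ nearest to its ends satisfy $d(x,y)>17-4$. Let $u,v$ be given by Lemma \ref{bridge}. Each arc of $S$ from $u$ to $v$ passes through $x$ or $y$, so it has length more than $6$. This contradicts \eqref{short}.
\end{proof}

\begin{Prop}\label{sphere}
Condition $(\sharp,m)$ implies $(\ast,130m)$.
\end{Prop}

\begin{proof}
Rescale so that $m=1$. Suppose that $a_1,a_2,a_3$ have height $r$, lie in one path component of $\{h\ge r\}$, and are pairwise more than $130$ apart. Lemma \ref{bigon}, applied to a path from $a_1$ to $a_2$ in this component, gives $t=r-25$ and radii $\alpha,\beta$. Lemma \ref{third}, applied to a radius ending at $a_i$, shows that $a_i$ is within $25+40=65$ of $\alpha(t)$ or of $\beta(t)$. So two of the $a_i$ are at most $130$ apart, a contradiction.
\end{proof}

\subsection{Construction of the cactus}\label{construction}

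\begin{Prop}\label{cactus}
If $X$ satisfies $(\ast,D_0)$, then $X$ is quasi-isometric to a cactus, with constants depending only on $D_0$.
\end{Prop}

The proof occupies the rest of this section. Let $\Gamma$ be the graph with vertex set $X$ in which distinct points at distance at most $1$ are adjacent. Its metric on vertices is $d_\Gamma=\lceil d\rceil$. We claim that $\Gamma$ satisfies $(\ast,D)$ for vertices and edge paths, where $D=\lceil D_0\rceil+4$. Take three vertices at $\Gamma$-distance $k$ from a vertex $e$, joined through vertices at $\Gamma$-distance at least $k$ from $e$. If $k\le 2$ the claim is trivial. Otherwise, replacing edges by geodesics joins the three points in $X\setminus B(e,k-2)$. Move each of them along a geodesic towards $e$ until it is at distance $k-2$ from $e$. Each moves by at most $2$, so the claim follows from $(\ast,D_0)$.

For the rest of the section all distances and heights are measured in $\Gamma$. Fix a base vertex $e$. A \textit{cluster} of height $k$ is the set of vertices of height $k$ in one component of the subgraph induced on $\{h\ge k\}$. Two disjoint sets of vertices are \textit{adjacent} if an edge joins them. Distinct clusters of equal height are not adjacent. A cluster of height $k\ge1$ is adjacent to exactly one cluster of height $k-1$, its \textit{parent}, of which it is a \textit{child}. So the clusters are the vertices of a tree $T$.

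Call a cluster $K$ \textit{wide} if it contains vertices $a,b$ with $d(a,b)>5D$. By $(\ast)$, $K$ is then the union of the set $K'$ of its vertices within $D$ of $a$ and the set $K''$ of its vertices within $D$ of $b$. We have $d(K',K'')>3D$. Applying $(\ast)$ to two vertices of one set and a vertex of the other shows that both sets have diameter at most $D$. We call $K'$ and $K''$ the \textit{halves} of $K$.

A \textit{cell} is a half of a wide cluster, or a cluster that is not wide. Let $C$ be the simple graph whose vertices are the cells and whose edges join adjacent cells. Let $\pi(x)$ be the cell containing $x$. The map $\pi$ is onto the vertices of $C$, and cells have diameter at most $5D$. Therefore
$$d_C(\pi x,\pi y)\le d_\Gamma(x,y)\le (5D+1)\,d_C(\pi x,\pi y)+5D .$$
Thus $\pi$ is a quasi-isometry from $X$ to $C$, with constants depending only on $D_0$. It remains to show that $C$ is a cactus.

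\begin{Lem}\label{child}
At most one child of a wide cluster is adjacent to both of its halves.
\end{Lem}

\begin{proof}
Suppose that $K=K'\cup K''$ has height $k$ and has two such children. They lie in different components $Z_1,Z_2$ of $\{h>k\}$. The set $Z_0=\{h<k\}$ is also connected and adjacent to both halves. For $i=0,1,2$ choose a path $P_i$ from $K'$ to $K''$ with interior in $Z_i$. Fix $a\in K'$, and let $p_i$ be the last vertex of $P_i$ at distance $2D$ from $a$.

Since $d(p_i,K)\ge D$, we have $p_i\in Z_i$. A path can leave $Z_1$ or $Z_2$ only through $K$, so the $p_i$ are pairwise at least $2D$ apart. On the other hand they are joined outside $B(a,2D)$ by the final parts of the $P_i$ and by geodesics between their ends in $K''$. This contradicts $(\ast,D)$ with centre $a$.
\end{proof}

\begin{Lem}
The graph $C$ is a cactus.
\end{Lem}

\begin{proof}
The halves of a cluster are not adjacent, so each edge of $C$ lies over an edge of $T$. A half cannot be adjacent to both halves of another cluster, since $D+2\le 3D$. Hence an edge of $T$ has at most two edges over it, and these do not meet at a half. Call the edge of $T$ \textit{double} if there are two. By Lemma \ref{child}, a wide cluster lies on at most two double edges, one to its parent and one to a child.

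The edges over an edge of $T$ form a cut of $C$, which a cycle crosses an even number of times. So a cycle uses only edges over double edges, and it uses them in pairs. Suppose that a cycle arrives at a cell $v$ along an edge $\varepsilon$. If $v$ is a whole cluster, the cycle must leave along the edge paired with $\varepsilon$. If $v$ is a half, then at most one edge at $v$ other than $\varepsilon$ lies over a double edge, and the cycle must leave along it. So a cycle is determined by any one of its edges.

If distinct cycles had two common vertices, an arc of the first and an arc of the second would form a third cycle sharing an edge with the first. Hence $C$ is a cactus.
\end{proof}

This proves Proposition \ref{cactus}.

\section{Fat theta curves and the converse}\label{easy}

\begin{Lem}\label{notheta}
If there is a $(\lambda,c)$-quasi-isometry $\phi$ from $X$ to a cactus, then $X$ has no $M$-fat theta curve for $M>\lambda(2\lambda+3c)$.
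\end{Lem}

\begin{proof}
Suppose that it has one. Divide the closure of each of its nine parts into finitely many steps of diameter at most $1$, and join the images of consecutive division points by geodesics. Each new path lies within $\lambda+c$ of the image of the old one. Since $M/\lambda-c>2(\lambda+c)$, we obtain two disjoint compact path connected sets $A',B'$ in the cactus, joined by three disjoint paths. These paths contain embedded arcs $q_1,q_2,q_3$ from $A'$ to $B'$ that meet $A'\cup B'$ only at their ends. Close up $q_1\cup q_2$ and $q_1\cup q_3$ by embedded arcs in $A'$ and $B'$. This gives two distinct simple closed curves containing $q_1$, a contradiction.
\end{proof}

\begin{Lem}\label{thetasphere}
If $X$ has no $M$-fat theta curve, then it satisfies $(\ast,5M)$.
\end{Lem}

\begin{proof}
Suppose that $a_1,a_2,a_3$ have height $r$, lie in one path component $Z$ of $\{h\ge r\}$, and are pairwise more than $5M$ apart. Then $r>2M$. Fix $b\in Z$. For each $i$, follow a radius from $e$ to $a_i$ and then a path in $Z$ to $b$. Take as middle part the portion of the radius where $r-2M<h<r$. The middle parts are pairwise more than $M$ apart, while $A\subseteq\{h\le r-2M\}$ and $B\subseteq\{h\ge r\}$. So this is an $M$-fat theta curve.
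\end{proof}

\begin{Lem}\label{spheresharp}
Condition $(\ast,D)$ implies $(\sharp,m)$ for every $m>D$.
\end{Lem}

\begin{proof}
Let $d(x,y)\ge10m$. Let $Z$ be the path component of $y$ in $X\setminus B(x,5m)$, and let $K$ be the set of points of $Z$ at distance $5m$ from $x$. Every path from $Z$ to its complement meets $K$. By $(\ast,D)$ there are $a,b\in K$, possibly equal, such that each point of $K$ is within $D$ of one of them. Both are at distance at least $5m$ from $x$ and $y$.

The set $Y=X\setminus(B(a,m)\cup B(b,m))$ is at distance at least $m-D$ from $K$. So $Y\cap Z$ and $Y\setminus Z$ are at least $m-D>0$ apart. They contain $y$ and $x$ respectively, which therefore lie in different components of $Y$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{all}]
Propositions \ref{sphere} and \ref{cactus} give $(1)\Rightarrow(2)\Rightarrow(3)$. Lemmas \ref{notheta}, \ref{thetasphere} and \ref{spheresharp} give $(3)\Rightarrow(4)\Rightarrow(2)\Rightarrow(1)$. At each step the new constants depend only on the old ones.
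\end{proof}

\section{The additive error}\label{additive}

Papasoglu and Swenson \cite{PS} showed that the multiplicative constant of the quasi-isometry can be taken to be $1$. Their method of lifting monotone paths applies to the map $\pi$ of Section \ref{construction}, whose notation we keep.

\begin{Prop}
For all $x,y\in X$ we have $d_\Gamma(x,y)\le d_C(\pi x,\pi y)+40D$.
\end{Prop}

\begin{proof}
Every edge of $C$ changes the height by $1$, and a half has exactly one lower neighbour. Let $v_0,\dots,v_n$ be a descending path in $C$, with $p\in v_0$ and $q\in v_n$. Let $v_j$ be its last cell that is a whole cluster, with $j=0$ if there is none. Descending $j$ steps from $p$ in $\Gamma$ leads to $v_j$. If $j<n$, move to a vertex of $v_j$ adjacent to $v_{j+1}$ and step into $v_{j+1}$. From there every descent in $\Gamma$ follows the given path. Hence $d_\Gamma(p,q)\le n+10D$.

It now suffices to show that a geodesic in $C$ has at most one interior local maximum of height, since it then consists of at most four monotone paths. Suppose that $v,v'$ are consecutive interior local maxima, and let $w$ be the lowest cell between them. The two neighbours of $v$ on the geodesic are the halves of a cluster. If the descent from $v$ to $w$ met a whole cluster after $v$, we could descend to that cluster from the other neighbour and shorten the geodesic. The same holds for $v'$. So all cells strictly between $v$ and $v'$ are halves. Each of the two edges of the geodesic at $w$ thus leads up to a half or to one of $v,v'$, and so lies over a double edge. These double edges are distinct because $w$ is a half. This contradicts Lemma \ref{child}.
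\end{proof}

\end{document}
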